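\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Minimax Oracle Inequalities for High-dimensional Panel Data Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linear panel data model in which $s_1$ of the $p$ slopes and $s_2$ of the $N$ individual effects are non-zero. The errors are martingale differences over $T\geq2$ periods, and the covariates need not vary over time. When the errors only have a finite variance, we show that the minimax rate for the slopes is
\[
\sqrt{\frac{s_1\log(ep/s_1)}{NT}}+\frac{s_2}{N\sqrt T}
\]
as soon as $N$ exceeds a constant multiple of $s_1\log(ep/s_1)+s_2$. The effects may depend on the covariates in any way. No choice of penalties lets the panel Lasso attain this rate. For non-random effects and under moment conditions on the covariates, a two-step Lasso does.

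In the second part of the paper we determine the minimax rate for the individual effects, for every number $r\geq 2$ of error moments and for sub-gaussian errors. A single thresholding rule attains all of these rates.
\end{abstract}

\maketitle

\section{Introduction}

Panels often come with many candidate regressors, and with one unknown intercept per individual on top of these. The intercepts can be removed by demeaning, but demeaning also removes every regressor that is constant over time. If most individuals share a common intercept, one can hope to keep all regressors and to estimate the exceptional intercepts as well. This is the idea behind the model
\begin{align}\label{model}
y_{i,t}=x_{i,t}'\beta^*+c_i^*+\epsilon_{i,t},\qquad i=1,\dots,N,\quad t=1,\dots,T,
\end{align}
where $\beta^*\in\R^p$ has at most $s_1$ and $c^*\in\R^N$ at most $s_2$ non-zero entries.

Kock \cite{kock} proposed the panel Lasso for (\ref{model}). He proved that its $\ell_2$-errors for $\beta^*$ and $c^*$ are at most $\xi/\sqrt{NT}$ and $\xi/\sqrt T$. Up to a factor governing the confidence level,
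\begin{align}\label{kockrate}
\xi\asymp p^{1/r}\sqrt{s_1}+N^{1/r}\sqrt{s_2}
\qquad\text{or}\qquad
\xi\asymp (\log p)^{3/2}\sqrt{s_1}+(\log N)^{3/2}\sqrt{s_2},
\end{align}
according to whether the data have $r$ moments or sub-gaussian tails. The bounds are informative only if $s_1+s_2\lesssim\sqrt N$. He also gave a matching lower bound for that estimator with his penalties. This leaves open how well the parameters can be estimated by any method.

Kock and Tang \cite{kt} extended the analysis to dynamic panels, with a penalty of the same logarithmic order and the same kind of coupling between the two parameters. Estimators based on demeaning \cite{bchk,babii} allow dense effects, but they need variation over time in the covariates.

For $T=1$, (\ref{model}) is sparse regression with outliers. With sub-gaussian data the $s_2$ outliers cost $s_2/N$ up to logarithms \cite{dt,mnw}. For gaussian errors sharp rates are known in several contamination models \cite{gao,kg,dgkpx}. For errors with $r$ moments, Minsker, Ndaoud and Wang \cite{mnw} show that the cost is at least $(s_2/N)^{1-1/r}$, which is $\sqrt{s_2/N}$ under a finite variance. The rate for a sparse mean vector is then $\sqrt{s_2}(N/s_2)^{1/r}$ \cite{ccnt}. These results can be applied to the time averages of a panel. We shall see that averaging first loses polynomial factors. In particular, we

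\begin{enumerate}
\item propose a two-step Lasso which estimates $\beta^*$ at the rate displayed in the abstract, with only two error moments (Theorem \ref{thm1}). In the range covered by \cite{kock}, this replaces $\xi$ by $\sqrt{s_1\log(ep/s_1)}$, so $s_2$ drops out.
\item obtain the same rate, with sub-gaussian deviations, for effects that depend arbitrarily on the covariates. This needs no moments of the covariates and only $N\gtrsim s_1\log(ep/s_1)+s_2$ (Theorem \ref{thm2}). The estimator used here is not computationally efficient.
\item estimate $c^*$ at the rate $\sqrt{s_2}\,\{\sqrt{\log(eN/s_2)/T}+(N/s_2)^{1/r}T^{1/r-1}\}$, without knowledge of $r$ (Theorem \ref{thm3}). The proof rests on a self-normalized moment inequality for martingales.
\item prove lower bounds for all estimators (Theorem \ref{thm4}). For $c^*$ they match for every $r$. For $\beta^*$ they match in the whole range when $r=2$, and for every $r$ when $T$ is bounded or $s_2^2\lesssim Ns_1\log(ep/s_1)$.
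\item show that the panel Lasso is suboptimal however it is tuned (Proposition \ref{prop}).
\end{enumerate}

The main device is to screen individuals on the first half of the periods and to use the level of the second half only. Refitting after the removal of suspected outliers was studied for $T=1$ in \cite{fts}, and a contamination cost of the form $s_2/(N\sqrt T)$ occurs for discrete data from untrusted batches \cite{qv}. We also borrow penalty loadings from \cite{bcch}, the penalty level $\sqrt{\log(ep/s_1)}$ from \cite{blt}, the small-ball method from \cite{men}, median-of-means comparisons from \cite{lm} and the good-$\lambda$ method from \cite{burk}. Matching Fourier transforms on an interval is a known route to lower bounds under mean shifts \cite{kg,dikl}. Our contribution there is a martingale difference sequence for which the matching is exact at the scale $T^{-1/2}$.

Section \ref{setup} gives the assumptions and the two-step Lasso. Sections \ref{slopes} and \ref{effects} contain the upper bounds, and Section \ref{lower} the lower bounds. Section \ref{asym} draws asymptotic consequences, and Section \ref{concl} says what remains open. The proofs are in the appendix.

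\section{Setup and notation}\label{setup}

Let $T\geq2$, $1\leq s_1\leq p$ and $1\leq s_2\leq N/2$. The supports of $\beta^*$ and $c^*$ are $J_1$ and $J_2$. Put
\[
\rho=\sqrt{s_1\log(ep/s_1)/N},\qquad \eta=s_2/N,\qquad H=\log(e/\eta).
\]
We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the $\ell_2$-, $\ell_1$- and $\ell_\infty$-norms, and $\mathcal S_k$ for the vectors in $\R^p$ with at most $k$ non-zero entries. Let $\psi_h(u)=\sgn(u)(|u|\wedge h)$.

For $u,v\in\R^T$ set $\langle u,v\rangle_T=u'v/T$ and $\|u\|_T^2=\langle u,u\rangle_T$. Let $\bar u$ be the average of $u$, let $\iota$ be the vector of ones, and let $\ddot u=u-\bar u\iota$. The averages over the first $\lfloor T/2\rfloor$ periods and over the remaining periods are $\bar u^{(1)}$ and $\bar u^{(2)}$. These two parts contain at least $T/3$ and $T/2$ periods. Since $|\bar u-\bar u^{(2)}|\leq\sqrt2\|\ddot u\|_T$,
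\begin{align}\label{split}
\|u\|_T^2\leq5\|\ddot u\|_T^2+2(\bar u^{(2)})^2.
\end{align}
The same operations are applied to the columns $x_{i,\cdot,j}$ of $X_i=(x_{i,1},\dots,x_{i,T})'$, giving $\ddot X_i$, $\bar x_i$, $\bar x_i^{(1)}$ and $\bar x_i^{(2)}$. Residual vectors are $e_i(\beta)=y_i-X_i\beta$. The vector $c^*$ is non-random unless we say otherwise.

\subsection{Assumptions}
Our sampling assumption is that of \cite{kock}.
\begin{itemize}
\item[A1)] The pairs $(X_i,\epsilon_i)$ are i.i.d., $X_i$ is independent of $\epsilon_i$, and $\epsilon_{i,1},\dots,\epsilon_{i,T}$ is a martingale difference sequence.
\item[A2)] With $\sigma_r=\max_t\|\epsilon_{1,t}\|_{L_r}$, we have $\sigma_2\leq\sigma$ for a known $\sigma$.
\end{itemize}
Only unconditional moments are bounded. For the covariates we use one of two conditions. Let $\Sigma=E(X_1'X_1/T)$ and $\|v\|_\Sigma^2=v'\Sigma v$.
\begin{itemize}
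\item[A3a)] $\max_{t,j}\|x_{1,t,j}\|_{L_4}\leq1$, and $\|v\|_\Sigma\geq\kappa\|v\|$ whenever $\|v\|_1\leq c_0\sqrt{s_1}\|v\|$. Here $\kappa>0$ and $c_0\geq 1$.
\item[A3b)] For some $\kappa,\pi_0>0$, $P(\|X_1v\|_T\geq\kappa\|v\|)\geq\pi_0$ for all $v\in\mathcal S_{2s_1}$.
\end{itemize}
A3a) is a restricted eigenvalue condition \cite{brt}. Its cone is wider than the one in \cite{kock} by a constant factor, and the inequality holds for every $c_0$ if the smallest eigenvalue of $\Sigma$ is at least $\kappa^2$. Both conditions allow an intercept and time-invariant covariates.

Under A3a) define the norm $|v|_*=\|v\|_\Sigma+\kappa\|v\|_1/\sqrt{s_1}$. Then, for all $v$,
\begin{align}\label{RE}
\kappa\|v\|\leq\|v\|_\Sigma+\kappa\|v\|_1/(c_0\sqrt{s_1})\leq|v|_*.
\end{align}
Let $M\geq1$ and $K_q\geq1$ satisfy
\[
\max_tE\|x_{1,t}\|_\infty^2\leq M^2,\qquad \max_t\|x_{1,t}'v\|_{L_q}\leq K_q|v|_*\quad\text{for all }v.
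\]
Set $\tau=K_q^{q/(q-2)}$ for one $q\geq4$ of our choice. One may always take $K_q=1\vee\sqrt{s_1}\max_{t,j}\|x_{1,t,j}\|_{L_q}/\kappa$. For sub-gaussian random vectors $K_q\lesssim\sqrt q$.

\subsection{The screened panel Lasso}
Take disjoint sets $I_1,I_2$ of $n=\lfloor N/3\rfloor$ individuals each.

\emph{Step 1.} Let $\tilde\beta$ be the slope part of a minimizer of the panel Lasso criterion
\[
\frac1{2n}\sum_{i\in I_1}\|e_i(\beta)-c_i\iota\|_T^2+\lambda_1\|\beta\|_1+\frac{h_1}{n}\sum_{i\in I_1}|c_i|.
\]

\emph{Step 2.} For $i\in I_2$ put
\[
w_i=\one\{|\bar e_i^{(1)}(\tilde\beta)|\leq6\sigma/\sqrt T\},\qquad
f_i(\beta)=\tfrac12\|\ddot e_i(\beta)\|_T^2+\tfrac12w_i\,\bar e_i^{(2)}(\beta)^2 .
\]
Let $\hat\beta$ minimize $n^{-1}\sum_{i\in I_2}f_i(\beta)+\lambda_2\sum_j\ell_j|\beta_j|$, where, with $w_i$ held fixed in the derivative,
\[
\ell_j=1+\Big(\frac1n\sum_{i\in I_2}\|x_{i,\cdot,j}\|_T^4\Big)^{1/4}+\frac{\sqrt T}{\sigma}\Big(\frac1n\sum_{i\in I_2}\big(\partial_jf_i(\tilde\beta)\big)^2\Big)^{1/2}.
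\]

Both steps are convex programs. The weight $w_i$ is determined before the second half of the errors is drawn. Hence it causes no bias when $c_i^*=0$, however skewed the errors are. An individual with $c_i^*\neq0$ can pass the screen only if $c_i^*$ is comparable to a time average of the noise. So its contribution to the bias is of order $\sigma/(N\sqrt T)$.

\section{Results for the slopes}\label{slopes}

\begin{theorem}\label{thm1}
For each $\delta\in(0,1)$ there are constants $c_0,a_1,a_2,a_3,C$, depending only on $\delta$, with the following property. Let A1), A2) and A3a) hold, and suppose that
\begin{align}\label{size}
N\geq C\tau^2\big(s_2+M^2s_1\log(2p)/\kappa^2\big).
\end{align}
Choose
\[
\lambda_1=\frac{a_1\sigma\kappa}{\tau\sqrt{s_1T}},\qquad h_1=\frac{a_2\sigma\tau}{\sqrt T},\qquad
\lambda_2=\frac{a_3\sigma(\rho+\kappa\eta)}{\sqrt{s_1T}}.
\]
Then, with probability at least $1-\delta$,
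\[
\kappa\|\hat\beta-\beta^*\|\leq|\hat\beta-\beta^*|_*\leq C\sigma\Big(\frac1\kappa\sqrt{\frac{s_1\log(ep/s_1)}{NT}}+\frac{s_2}{N\sqrt T}\Big).
\]
\end{theorem}

The quantities $M$ and $\tau$ enter the sample size requirement but not the error bound. For sub-gaussian covariate vectors and fixed $\kappa$, (\ref{size}) reads $N\gtrsim s_2+s_1\log^2(2p)$. One logarithm disappears if they are also bounded. Thus a constant fraction of the effects may be non-zero.

We next remove the moment conditions on the covariates and let the effects be correlated with them. Under A3b) put
\[
\gamma=\pi_0/20,\qquad d=s_1\log(ep/s_1)+\log(e/\delta),\qquad h=\sigma\sqrt{6/(\gamma T)},\qquad\Theta=h\sqrt{N/d}.
\]
Split the individuals into $k_0=\lceil C_1d\rceil$ blocks whose sizes differ by at most one, and let
\[
g_i(\beta,b)=\sgn\big((b-\beta)'\bar x_i^{(2)}\big)\,\one\{|\bar e_i^{(1)}(\beta)|\vee|\bar e_i^{(1)}(b)|\leq h\}.
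\]
Call $\beta\in\mathcal S_{s_1}$ \emph{acceptable} if the following hold.
\begin{itemize}
\item[(i)] $|\bar e_i^{(1)}(\beta)|\leq h$ for all but at most $\gamma N$ individuals.
\item[(ii)] For every $v\in\mathcal S_{2s_1}$, all but at most $\gamma k_0$ blocks $I$ satisfy
\[
\Big(\sum_{i\in I}\langle\ddot X_iv,e_i(\beta)\rangle_T\Big)^2\leq h^2\sum_{i\in I}\|\ddot X_iv\|_T^2.
\]
\item[(iii)] For every $b\in\mathcal S_{s_1}$, $\ N^{-1}\sum_ig_i(\beta,b)\psi_\Theta(\bar e_i^{(2)}(\beta))\leq C_2h(\sqrt{d/N}+\eta)$.
\end{itemize}
Let $\check\beta$ be any acceptable vector, or $0$ if there is none.\footnote{All families involved are semialgebraic, and we do not dwell on measurability.}

\begin{theorem}\label{thm2}
Let A1), A2) and A3b) hold, and let $c^*$ be any function of $(X_1,\dots,X_N)$ with at most $s_2$ non-zero entries. There are $C_1,C_2,C$, depending only on $\pi_0$, such that for $\delta\in(0,1)$ and $N\geq C(d+s_2)$, with probability at least $1-\delta$,
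\[
\|\check\beta-\beta^*\|\leq\frac{C\sigma}{\kappa}\Big(\sqrt{\frac{s_1\log(ep/s_1)+\log(1/\delta)}{NT}}+\frac{s_2}{N\sqrt T}\Big).
\]
\end{theorem}

The condition $T\geq2$ cannot be dropped. For $T=1$ the lower bound of \cite{mnw} under a finite variance is of order $\sqrt{s_2/N}$. A single extra period turns this into $s_2/N$.

\section{Results for the individual effects}\label{effects}

Given estimators $\hat\beta_{(i)}$ of $\beta^*$, let $\hat e_i=e_i(\hat\beta_{(i)})$ and
\[
z_i=\sgn(\bar{\hat e}_i)\big(|\bar{\hat e}_i|-\vartheta\|\ddot{\hat e}_i\|_T\big)_+,\qquad\vartheta=\min\{54\sqrt{H/T},1\}.
\]
So each residual mean is soft thresholded at a multiple of that individual's own standard deviation. Let $\hat c$ keep the $s_2$ entries of $z$ that are largest in absolute value, and set the others to zero.

By \emph{cross-fitting} we mean the following choice. Fix three disjoint groups of $n$ individuals, and let $\hat\beta_{(i)}$ be the screened panel Lasso computed from two groups that do not contain $i$. Only three fits are needed.

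\begin{theorem}\label{thm3}
Let A1) and A2) hold, with $c^*$ as in Theorem \ref{thm2}. For arbitrary $\hat\beta_{(i)}$, with probability at least $1-\delta$,
\[
\|\hat c-c^*\|\leq C\sqrt{s_2/\delta}\;\Psi+3U,
\]
where $C$ is an absolute constant and
\[
\Psi=\sigma_2\sqrt{\frac HT}+\inf_{r\geq2}\frac{(r\wedge T)\,\sigma_r}{\eta^{1/r}\,T^{1-1/r}},\qquad
U^2=\max_{|S|\leq2s_2}\sum_{i\in S}\|X_i(\hat\beta_{(i)}-\beta^*)\|_T^2.
\]
Under the assumptions of Theorem \ref{thm1} and with cross-fitting, for each $q\geq2$, with probability at least $1-4\delta$,
\[
U\leq C_\delta\,\sigma\sqrt{s_2/T}\;K_q\eta^{-1/q}(\rho/\kappa+\eta).
\]
\end{theorem}

Let $\mathcal P_r$ be the class of martingale difference laws with $\sigma_r\leq\sigma$. Let $\mathcal P_\infty$ be the sub-gaussian class, defined by $\sigma_r\leq\sigma\sqrt r$ for all $r\geq2$. On $\mathcal P_r$ we have $\Psi\lesssim_r\Psi_r$, where
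\begin{align}\label{psi}
\Psi_r=\sigma\Big(\sqrt{\frac HT}+\frac{1}{\eta^{1/r}T^{1-1/r}}\Big)\quad(r<\infty),\qquad
\Psi_\infty=\sigma\sqrt H\Big(\frac1{\sqrt T}+1\wedge\frac HT\Big).
\end{align}
For $r=\infty$ this follows by evaluating the infimum at $r=1+H+\log T$ and treating $\log T\leq H$ and $\log T>H$ separately.

The term $U$ does not affect the rate if, for some $q\geq2$,
\begin{align}\label{negl}
K_q\eta^{-1/q}(\rho/\kappa+\eta)\lesssim\sqrt H.
\end{align}
For sub-gaussian covariate vectors, (\ref{negl}) follows from (\ref{size}) with $q=2H$. The rate for $c^*$ then involves neither $p$ nor $s_1$. Note also that the polynomial term $(N/s_2)^{1/r}$ in (\ref{psi}) is divided by $T^{1-1/r}$, while $N^{1/r}$ in (\ref{kockrate}) is only divided by $\sqrt T$.

\section{Lower bounds}\label{lower}

\begin{theorem}\label{thm4}
Fix any law of $X_1$ with $Ex_{1,t,j}^2\leq1$ for all $t,j$ and $x_{1,t,1}=1$ for all $t$. Let $2\leq r\leq\infty$. There are an absolute constant $p_0>0$ and a constant $b_r>0$, depending only on $r$, such that for all estimators $\hat\beta$ and $\hat c$,
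\begin{align*}
\sup P\Big(\|\hat\beta-\beta^*\|\geq b_r\sigma\Big[\frac{\rho}{\sqrt T}+\frac{\eta\,\one\{r<\infty\}}{T^{1-1/r}}\Big]\Big)&\geq p_0,\\
\sup P\big(\|\hat c-c^*\|\geq b_r\sqrt{s_2}\,\Psi_r\big)&\geq p_0.
\end{align*}
The suprema are over non-random $s_1$-sparse $\beta^*$, non-random $s_2$-sparse $c^*$ and error laws in $\mathcal P_r$, subject to A1).
\end{theorem}

An intercept together with independent random signs satisfies all our design conditions with absolute constants. So, for fixed design constants, Theorems \ref{thm1} and \ref{thm2} are sharp for $r=2$ wherever they apply. For $2<r<\infty$ they are sharp if $T$ is bounded, and for all $r\leq\infty$ they are sharp if $\eta\lesssim\rho$. Theorem \ref{thm3} is sharp for all $r$ under (\ref{negl}).

In the remaining case, extra moments can gain at most a factor $\sqrt{\log(es_2^2/N)}$ for $\beta^*$. Indeed, for i.i.d.\ gaussian errors and $\sqrt N<s_2\leq N/4$, the minimax rate for an intercept is $\sigma\eta/\sqrt{T\log(es_2^2/N)}$ by \cite{kg}.

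The second step of our estimator cannot be replaced by better tuning of the first.

\begin{proposition}\label{prop}
Let $p=1$ and $x_{i,t}=1$. Every estimator that depends only on $\bar y_1,\dots,\bar y_N$ has error at least $(\sigma/4)\sqrt{s_2/(NT)}$ for $\beta^*$, with probability at least $1/4$, for some $\beta^*$, some $s_2$-sparse $c^*$ and some error law in $\mathcal P_2$. This applies to the panel Lasso with any non-random penalties.
\end{proposition}

\section{Asymptotic properties}\label{asym}

We now specialize to the two sets of conditions in \cite{kock}. Write $m_0=p\vee N$.

\begin{corollary}\label{cor}
Let A1) hold, let $\sigma$ and $\delta$ be fixed, and let the smallest eigenvalue of $\Sigma$ be bounded away from zero. Suppose that the error law is in $\mathcal P_r$ and that one of the following holds as $N\to\infty$.
\begin{itemize}
\item[(a)] $8<r<\infty$, $\max_{t,j}\|x_{1,t,j}\|_{L_r}\leq1$ and $(s_1+s_2)^2m_0^{8/r}=o(N)$.
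\item[(b)] $r=\infty$, the $x_{1,t,j}$ are uniformly sub-gaussian with $\|x_{1,t,j}\|_{L_4}\leq1$, and $(s_1+s_2)^2\log^3m_0=o(N)$.
\end{itemize}
Then, for large $N$ and with probability at least $1-\delta$, the screened panel Lasso and the cross-fitted $\hat c$ satisfy
\[
\|\hat\beta-\beta^*\|\lesssim\sqrt{\frac{s_1\log(ep/s_1)}{NT}},\qquad\|\hat c-c^*\|\lesssim\sqrt{s_2}\,\Psi_r.
\]
Both rates are minimax optimal.
\end{corollary}

The growth condition in (a), including $r>8$, is necessary for the probability bound in \cite[Theorem 2]{kock} to tend to one. The one in (b), with $O(N)$ in place of $o(N)$, is necessary in \cite[Theorem 3]{kock}.

For example, let $T=N^a$, $p=e^{N^b}$ and $s_1=s_2=N^g$ in the sub-gaussian case. Consistency of $\beta^*$ is obtained in \cite{kock} for $9b+2g<1$. Theorem \ref{thm1} needs $2b+2g<1$, and Theorem \ref{thm2} needs only $b+g<1$ under A3b). For $c^*$ the additional requirement $3b+g<a$ of \cite{kock} becomes $g<a$, which is necessary by Theorem \ref{thm4}.

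\section{Conclusion}\label{concl}

We have found the minimax rate for the slopes under a finite error variance, and the minimax rate for the effects under every moment assumption. Three questions are not settled here. First, when $r>2$, $T\to\infty$ and $s_2^2\gg Ns_1\log(ep/s_1)$, our bounds for $\beta^*$ may differ by the logarithmic factor described in Section \ref{lower}. Second, the efficient estimator is analysed for non-random effects and at a fixed confidence level. We do not know whether the full statement of Theorem \ref{thm2} can be achieved in polynomial time. Third, our tuning uses upper bounds on $\sigma$, $s_1$ and $s_2$ as well as the design constants, and a data driven choice would be desirable.

\section{Appendix}

By rescaling we take $\sigma=1$. We use the following known facts, in which $C$ is absolute.

\begin{itemize}
\item[F1)] Martingale differences $\zeta_k$ in $\R^p$ satisfy $E\|\sum\zeta_k\|_\infty^2\leq C\log(2p)\sum E\|\zeta_k\|_\infty^2$. This follows from the $2$-smoothness of $\ell_q$ with $q=2\vee\log p$ \cite{pin}.
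\item[F2)] Real martingale differences satisfy $\|\sum\zeta_k\|_{L_r}^2\leq(r-1)\sum\|\zeta_k\|_{L_r}^2$ for $r\geq2$ \cite{rio}.
\item[F3)] Let $Z_1,\dots,Z_m$ be independent, let $|f_i|\leq\Theta$ and $m^{-1}\sum Ef_i(Z_i)^2\leq\nu^2$, and let $\mathcal A$ be a class of sets of VC dimension at most $V$, $V\geq1$. With probability at least $1-e^{-x}$,
\[
\sup_{A\in\mathcal A}\Big|\frac1m\sum_i\big\{(\one_Af_i)(Z_i)-E(\one_Af_i)(Z_i)\big\}\Big|\leq C\Big(\nu\sqrt{\frac{V+x}m}+\frac{\Theta x}m\Big).
\]
Symmetrization and the uniform entropy bound \cite[Sections 2.6 and 2.14]{vw} bound the expected supremum by $C\nu\sqrt{V/m}$. The deviation bound is from \cite{kr}.
\item[F4)] Consider sets indexed by $v\in\mathcal S_{2s_1}$, such that membership of each point is decided by the signs of at most three polynomials in $v$ of degree at most two. Their VC dimension is at most $Cs_1\log(ep/s_1)$. Indeed, with $k=2s_1\wedge p$, Warren's bound \cite{war} gives at most $\binom pk(Cm/k)^k$ sign patterns on $m\geq k$ points.
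\end{itemize}

Our first lemma is deterministic. For a differentiable convex $\mathcal L$ put $\mathcal Q(v)=(\nabla\mathcal L(\beta^*+v)-\nabla\mathcal L(\beta^*))'v\geq0$.

\begin{lemma}\label{master}
Let $A\geq1$ and $\varepsilon=1/(600A^2)$, and let (\ref{RE}) hold with $c_0\geq12A$. Let $\hat\beta$ minimize $\mathcal L(\beta)+\lambda\sum_j\ell_j|\beta_j|$, where $\ell_j\geq1$ and $\sum_{j\in J_1}\ell_j^2\leq A^2s_1$. Put $\Lambda=\lambda\sqrt{s_1}/\kappa$ and $R=1400A^2\Lambda$. Suppose that
\begin{align}
|\nabla\mathcal L(\beta^*)'v|&\leq\frac\lambda2\sum_j\ell_j|v_j|+\lambda\sqrt{s_1}\|v\|+\Lambda\|v\|_\Sigma&&\text{for all }v,\label{grad}\\
\mathcal Q(v)&\geq(\|v\|_\Sigma^2-\varepsilon R^2)/10&&\text{if }|v|_*=R.\label{curv}
\end{align}
Then $|\hat\beta-\beta^*|_*<R$.
\end{lemma}

\begin{proof}
Otherwise there is $v=t(\hat\beta-\beta^*)$ with $t\in(0,1]$ and $|v|_*=R$. The criterion is convex and non-increasing on the segment from $\beta^*$ to $\hat\beta$. Therefore
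\[
\nabla\mathcal L(\beta^*+v)'v\leq\lambda\sum_j\ell_j(|\beta_j^*|-|\beta_j^*+v_j|)\leq-\lambda\sum_j\ell_j|v_j|+2A\lambda\sqrt{s_1}\|v\|.
\]
Using (\ref{grad}) and then (\ref{RE}) gives $\mathcal Q(v)+\lambda\|v\|_1/4\leq4A\Lambda\|v\|_\Sigma$. As $\mathcal Q(v)\geq0$, this yields $R\leq17A\|v\|_\Sigma$. So (\ref{curv}) gives $\mathcal Q(v)\geq\|v\|_\Sigma^2/20$. Hence $\|v\|_\Sigma\leq80A\Lambda$ and $R\leq1360A^2\Lambda$, a contradiction.
\end{proof}

\begin{lemma}\label{design}
Let $\varepsilon,\delta\in(0,1)$ and $\bar\tau^2=3\tau^2/\varepsilon$. Let $I$ be a fixed set of $m\geq C_{\varepsilon,\delta}\,\tau^2M^2s_1\log(2p)/\kappa^2$ individuals. With probability at least $1-\delta$,
\[
\frac1{mT}\sum_{i\in G}\sum_t\min\{(x_{i,t}'v)^2,\bar\tau^2\}\geq\|v\|_\Sigma^2-\varepsilon
\]
for all $v$ with $|v|_*=1$ and all $G\subseteq I$ with $|I\setminus G|\leq\varepsilon m/(3\bar\tau^2)$.
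\end{lemma}

\begin{proof}
Truncation lowers the mean by at most $K_q^q/\bar\tau^{q-2}=(\tau/\bar\tau)^{q-2}\leq\varepsilon/3$. Omitting $I\setminus G$ costs at most $\varepsilon/3$. The map $u\mapsto u^2\wedge\bar\tau^2$ is $2\bar\tau$-Lipschitz, and $\|v\|_1\leq\sqrt{s_1}/\kappa$. For each $t$, apply symmetrization, the contraction inequality and F1), and then average over $t$. The expected supremum over $v$ of the centered average over $I$ is at most $C\bar\tau M\sqrt{s_1\log(2p)/m}/\kappa\leq\delta\varepsilon/3$. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{selfn}
Let $\zeta_1,\dots,\zeta_n$ be independent with $\nu^2=\sum E\zeta_i^2<\infty$. For $t\geq0$,
\[
E\Big(\Big|\sum_i(\zeta_i-E\zeta_i)\Big|-t\|\zeta\|-t\nu\Big)_+^2\leq8\nu^2e^{-t^2/2}.
\]
\end{lemma}

\begin{proof}
Let $D=\zeta-\zeta'$ for an independent copy $\zeta'$. Given the $|D_i|$, Hoeffding's inequality gives $P(|\sum D_i|>u\|D\|)\leq2e^{-u^2/2}$. Integrating, $E(|\sum D_i|-t\|D\|)_+^2\leq4e^{-t^2/2}E\|D\|^2\leq8\nu^2e^{-t^2/2}$. Now apply Jensen's inequality over $\zeta'$, noting that $E(\|D\|\mid\zeta)\leq\|\zeta\|+\nu$.
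\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use a bounded number of events, each failing with probability at most $\delta$. Replacing $\delta$ by a fixed fraction of itself gives the theorem. Let $A^2=C_0/\delta$, with $C_0\geq1$ the absolute constant in (\ref{moments}) below. Take $\varepsilon$ and $c_0$ from Lemma \ref{master}. We then choose $a_1$ small, $a_2$ and $a_3$ large, and finally $C$ in (\ref{size}) large.

\emph{Step 1.} Minimizing over $c$ leaves a convex loss with
\[
-\nabla\mathcal L(\beta)=\frac1n\sum_{i\in I_1}\big\{\ddot X_i'e_i(\beta)/T+\bar x_i\psi_{h_1}(\bar e_i(\beta))\big\}.
\]
We apply Lemma \ref{master} with $\ell_j=1$, so that $\Lambda=a_1/(\tau\sqrt T)$. Its radius is $R_1=\theta/(\tau\sqrt T)$ with $\theta=1400A^2a_1$, and we require $\theta\leq1$.

We have $|E\psi_{h_1}(\bar\epsilon_i)|\leq E\bar\epsilon_i^2/h_1\leq1/(Th_1)$. Hence
\[
|E\nabla\mathcal L(\beta^*)'v|\leq\Big(\frac1{Th_1}+\frac{s_2h_1}n\Big)\|v\|_\Sigma\leq\Lambda\|v\|_\Sigma
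\]
by the choice of $a_2$ and (\ref{size}). Apply F1) over $(i,t)$ to the first part of the gradient, and over $i$ to the second. This gives
\[
E\|\nabla\mathcal L(\beta^*)-E\nabla\mathcal L(\beta^*)\|_\infty^2\lesssim\frac{M^2\log(2p)}n\Big(\frac1T+\frac{s_2h_1^2}n\Big).
\]
By (\ref{size}) the left side is at most $\delta\lambda_1^2/4$. So (\ref{grad}) holds with probability at least $1-\delta$.

Let $G=\{i\in I_1\setminus J_2:|\bar\epsilon_i|\leq h_1/2\}$. Every individual contributes a non-negative term to $n\mathcal Q(v)$. With $u=X_iv$, each $i\in G$ contributes at least
\[
\|\ddot u\|_T^2+\min\{\bar u^2,h_1^2/4\}\geq\frac1{2T}\sum_t\min\{u_t^2,h_1^2/4\}.
\]
For $a_2$ large, $h_1/2\geq\bar\tau R_1$. Also $E|I_1\setminus G|\leq s_2+4n/(a_2\tau)^2$. So Markov's inequality and Lemma \ref{design} give (\ref{curv}). We conclude that $\Delta=\beta^*-\tilde\beta$ satisfies $|\Delta|_*\leq R_1$.

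\emph{Step 2.} Condition on the data in $I_1$, with $|\Delta|_*\leq R_1$. Since $K_q\leq\tau$, we have $\|x_{i,t}'\Delta\|_{L_4}\leq T^{-1/2}$ for $i\in I_2$. Now $\mathcal L=n^{-1}\sum_{i\in I_2}f_i$, and
\[
\xi_i:=-\nabla f_i(\beta^*)=\ddot X_i'\epsilon_i/T+w_i\bar x_i^{(2)}(c_i^*+\bar\epsilon_i^{(2)}).
\]
The $\xi_i$ are independent. The weight $w_i$ depends only on $X_i$ and the first half of $\epsilon_i$, so A1) gives $E\xi_i=E(w_ic_i^*\bar x_i^{(2)})$. By the definition of $w_i$,
\begin{align}\label{key}
w_i|c_i^*|\leq6/\sqrt T+|\bar\epsilon_i^{(1)}|+|\Delta'\bar x_i^{(1)}|.
\end{align}
The right side has $L_2$-norm at most $9/\sqrt T$. By Cauchy--Schwarz,
\begin{align}\label{bias}
|E\nabla\mathcal L(\beta^*)'v|\leq\frac{13s_2}{n\sqrt T}\|v\|_\Sigma.
\end{align}

Let $\hat\xi_i=-\nabla f_i(\tilde\beta)$. Then $|\hat\xi_{i,j}-\xi_{i,j}|\leq3\|x_{i,\cdot,j}\|_T\|X_i\Delta\|_T$. From this, (\ref{key}), the independence of $X_i$ and $\epsilon_i$, and the fourth moment bounds, we get
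\begin{align}\label{moments}
E\xi_{i,j}^2\leq C_0/T,\qquad E\ell_j^2\leq C_0
\end{align}
for an absolute $C_0$. By Markov's inequality, each of the bounds
\[
\sum_{j\in J_1}\ell_j^2\leq A^2s_1,\qquad\frac1n\sum_{i\in I_2}\|X_i\Delta\|_T^4\leq\frac1{\delta T^2}
\]
holds with probability at least $1-\delta$. On the second event, Cauchy--Schwarz and the definition of $\ell_j$ give
\[
\Big(\frac1n\sum_i\xi_{i,j}^2\Big)^{1/2}+\Big(\frac1n\sum_iE\xi_{i,j}^2\Big)^{1/2}\leq\frac{C_\delta\ell_j}{\sqrt T}\qquad\text{for all }j.
\]
Apply Lemma \ref{selfn} to each coordinate with $t^2=2\log(ep/s_1)$. On the same event,
\[
\Big|\frac1n\sum_i(\xi_{i,j}-E\xi_{i,j})\Big|\leq\frac{C_\delta\ell_jt}{\sqrt{nT}}+D_j,
\]
where the random variables $D_j\geq0$ satisfy $E\sum_jD_j^2\leq8C_0s_1/(nT)$. For $a_3$ large the first term is at most $\lambda_2\ell_j/2$, and $\|D\|\leq\lambda_2\sqrt{s_1}$ with probability at least $1-\delta$. Together with (\ref{bias}) this proves (\ref{grad}), with $\Lambda=a_3(\rho/\kappa+\eta)/\sqrt T$.

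Finally, let $G_0=\{i\in I_2:|\bar\epsilon_i^{(1)}|\leq3/\sqrt T\}$. This set is independent of the covariates and contains each $i$ independently with probability at least $2/3$. So $|G_0|\geq n/2$ with probability at least $1-\delta$. Form $G$ by removing from $G_0$ the members of $J_2$ and those $i$ with $|\Delta'\bar x_i^{(1)}|>3/\sqrt T$. The expected number of the latter in $I_2$ is at most $n\theta^2/\tau^2$. Every $i\in G$ has $w_i=1$, so by (\ref{split})
\[
\mathcal Q(v)\geq\frac1{5n}\sum_{i\in G}\|X_iv\|_T^2.
\]
For $a_1$ small, Markov's inequality and Lemma \ref{design}, applied conditionally with $I=G_0$, give (\ref{curv}). Lemma \ref{master} and (\ref{RE}) complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By F3), F4) and A3b), with probability at least $1-\delta/5$,
\begin{align}\label{smallball}
\#\{i:\|X_iv\|_T\geq\kappa\|v\|\}\geq10\gamma N\qquad\text{for all }v\in\mathcal S_{2s_1}.
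\end{align}
From now on condition on the covariates, so that $c^*$ is fixed. Each of the next four claims will hold with probability at least $1-\delta/5$.

\emph{The true slope is acceptable.} Chebyshev's inequality gives $P(|\bar\epsilon_i^{(k)}|>h)\leq\gamma/2$ for $k=1,2$. We may assume $s_2\leq\gamma N/4$. By Hoeffding's inequality, $\beta^*$ satisfies (i). Likewise, $|\bar e_i^{(2)}(\beta^*)|\leq h$ for all but $\gamma N$ individuals.

For (ii), note that $\langle\ddot X_iv,e_i(\beta^*)\rangle_T=\langle\ddot X_iv,\epsilon_i\rangle_T$. This has mean zero and variance at most $\|\ddot X_iv\|_T^2/T$. So for fixed $v$ each block fails with probability at most $\gamma/6$. The blocks are independent, and F3) and F4) give (ii) if $C_1$ is large.

For (iii), put $f_i=\one\{|\bar e_i^{(1)}(\beta^*)|\leq h\}\psi_\Theta(\bar e_i^{(2)}(\beta^*))$. For every $i$, whatever the value of $c_i^*$,
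\[
|f_i|\leq\Theta\wedge\big(h+|\bar\epsilon_i^{(1)}|+|\bar\epsilon_i^{(2)}|\big),\qquad\|f_i\|_{L_2}\leq2h.
\]
The summands in (iii) are $g_if_i$, where $g_i=g_i(\beta^*,b)$ depends only on the first half of $\epsilon_i$. If $i\notin J_2$, then $E(g_i\bar\epsilon_i^{(2)})=0$ by A1), and so
\[
|Eg_if_i|\leq E|\psi_\Theta(\bar\epsilon_i^{(2)})-\bar\epsilon_i^{(2)}|\leq h^2/\Theta=h\sqrt{d/N}.
\]
If $i\in J_2$, then $|Eg_if_i|\leq2h$. Each of the events $\{g_i=\pm1\}$ is decided by three affine inequalities in $b$. Hence F3) and F4), with $Z_i=(i,\epsilon_i)$, bound the centered average by $Ch\sqrt{d/N}$ uniformly in $b$. This gives (iii) for $C_2$ large.

\emph{Acceptable vectors are close to $\beta^*$.} Let $v=\check\beta-\beta^*$ and $\varrho=h(\sqrt{d/N}+\eta)$. Subtract the two sums in (ii), taken at $\beta^*$ and at $\check\beta$. With $Q_I=\sum_{i\in I}\|\ddot X_iv\|_T^2$, this shows $Q_I\leq2h\sqrt{Q_I}$, that is $Q_I\leq4h^2$, for all but $2\gamma k_0$ blocks. The exceptional blocks contain at most $4\gamma N$ individuals. By Markov's inequality,
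\begin{align}\label{within}
\|\ddot X_iv\|_T^2\leq4h^2k_0/(\gamma N)\qquad\text{for all but $5\gamma N$ individuals.}
\end{align}
Next add (iii) for the pairs $(\beta^*,\check\beta)$ and $(\check\beta,\beta^*)$. Since $g_i$ is antisymmetric and $\psi_\Theta$ is monotone,
\[
\frac1N\sum_i|g_i(\beta^*,\check\beta)|\,\big|\psi_\Theta(\bar e_i^{(2)}(\beta^*))-\psi_\Theta(\bar e_i^{(2)}(\check\beta))\big|\leq2C_2\varrho.
\]
For all but $3\gamma N$ individuals, $|\bar e_i^{(1)}(\beta^*)|$, $|\bar e_i^{(1)}(\check\beta)|$ and $|\bar e_i^{(2)}(\beta^*)|$ are all at most $h$. As $\Theta\geq2h$, their summands are at least $|v'\bar x_i^{(2)}|\wedge h$. The condition on $N$ ensures $2C_2\varrho/\gamma<h$. Hence
\begin{align}\label{between}
|v'\bar x_i^{(2)}|\leq2C_2\varrho/\gamma\qquad\text{for all but $4\gamma N$ individuals.}
\end{align}
So some individual counted in (\ref{smallball}) satisfies both (\ref{within}) and (\ref{between}). For this individual, (\ref{split}) gives $\kappa\|v\|\leq\|X_iv\|_T\leq C\varrho$.
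\end{proof}

The next lemma is the martingale inequality behind Theorem \ref{thm3}. It uses only the observed quadratic variation and unconditional moments. Related inequalities, which involve the predictable variation or a symmetry assumption, can be found in \cite{bt}.

\begin{lemma}\label{mart}
Let $\epsilon_1,\dots,\epsilon_T$ be martingale differences, $V_t=\sum_{s\leq t}\epsilon_s^2$ and $L\geq1$. There are random variables $D_1,D_2\geq0$ such that
\[
\Big|\sum_t\epsilon_t\Big|\leq27\sqrt{LV_T}+D_1+D_2
\]
and, for every $r\geq2$,
\[
\|D_1\|_{L_r}\leq2er\,T^{1/r}\sigma_r,\qquad\|D_2\|_{L_r}\leq24\sqrt{rT}\,e^{-L/r}\sigma_r.
\]
\end{lemma}

\begin{proof}
Write $E_t$ for expectation given $\epsilon_1,\dots,\epsilon_{t-1}$. Put $b_t=\sqrt{V_{t-1}/L}$ and
\[
\epsilon_t'=\epsilon_t\one\{|\epsilon_t|\leq b_t\},\qquad\zeta_t=|\epsilon_t-\epsilon_t'|,\qquad\alpha_t=E_t\zeta_t,\qquad\omega_t=\epsilon_t'-E_t\epsilon_t'.
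\]
Let $W_t=\sum_{s\leq t}\omega_s$ and $Y_t=\sum_{s\leq t}(\alpha_s-2\zeta_s)$. Define
\[
D_1=(Y_T)_+,\qquad D_2=|W_T|\one\{|W_T|>18\sqrt{LV_T}\}.
\]
Since $|E_t\epsilon_t'|\leq\alpha_t$, we have $|\sum\epsilon_t|\leq|W_T|+3\sum\zeta_t+D_1$. If $\zeta_t>0$, then $V_t\leq(L+1)\epsilon_t^2$, and therefore $\zeta_t\leq2\sqrt{L+1}(\sqrt{V_t}-\sqrt{V_{t-1}})$. So $\sum\zeta_t\leq3\sqrt{LV_T}$, which proves the first claim.

\emph{Bound for $D_1$.} Assume $\sigma_r<\infty$ and let $y=(Y_{t-1})_+$. The increment of $Y$ is at most $\alpha_t$. Its conditional mean is $-\alpha_t$, and its conditional second moment is at most $4E_t\zeta_t^2$. Taylor's formula gives
\[
E_t(Y_t)_+^r-y^r\leq-ry^{r-1}\alpha_t+2r^2(y+\alpha_t)^{r-2}E_t\zeta_t^2.
\]
We use the elementary inequalities
\[
(y+\alpha)^{r-2}\leq ey^{r-2}+(r\alpha)^{r-2},\qquad
2er^2y^{r-2}\zeta^2\leq ry^{r-1}\zeta+2er^2(2er)^{r-2}\zeta^r.
\]
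They follow by comparing $y$ with $(r-1)\alpha$ and with $2er\zeta$. Also $\alpha_t^{r-2}E_t\zeta_t^2\leq E_t\zeta_t^r$ by Jensen's inequality. Hence $E_t(Y_t)_+^r-y^r\leq(2er)^rE_t\zeta_t^r$. Summing over $t$ gives the bound.

\emph{Bound for $D_2$.} Fix $x>0$ and put $\theta=3L/(2x)$. On $\{b_t\leq x/(3L)\}$ we have $|\theta\epsilon_t'|\leq1/2$. Since $e^{u-u^2}\leq1+u$ for $|u|\leq1/2$, on this predictable event
\[
E_t\exp(\pm\theta\omega_t-\theta^2\epsilon_t^2)\leq1.
\]
Let $W^*=\max_t|W_t|$ and let $\nu$ be the first time that $|W_t|>x$. Suppose that $|W_T|>3x$ and $\sqrt{LV_T}\leq x/3$. Then all $b_t\leq x/(3L)$ and all $|\omega_t|\leq x$. Thus $|W_T-W_\nu|>x$, while $\theta x-\theta^2V_T\geq L$. Apply Markov's inequality to the two exponential supermartingales started at $\nu$ and stopped before $b_t$ exceeds $x/(3L)$. This gives
\[
P(3x<D_2\leq6x)\leq P\big(|W_T|>3x,\ \sqrt{LV_T}\leq x/3\big)\leq2e^{-L}P(W^*>x).
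\]
Integrating against $rx^{r-1}dx$ yields $(3^{-r}-6^{-r})ED_2^r\leq2e^{-L}E(W^*)^r$. So $\|D_2\|_{L_r}\leq6e^{-L/r}\|W^*\|_{L_r}$. Finally, $\|W^*\|_{L_r}\leq4\sqrt{rT}\sigma_r$ by Doob's inequality and F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $x\in\R^N$ let $\|x\|_{\mathrm{top}}$ be the largest $\ell_2$-norm of $2s_2$ of its entries. If $\|x_i\|_{L_r}\leq b$ for all $i$ and some $r\geq2$, H\"older's and Jensen's inequalities give
\begin{align}\label{top}
E\|x\|_{\mathrm{top}}^2\leq(2s_2)^{1-2/r}N^{2/r}b^2\leq2s_2\eta^{-2/r}b^2.
\end{align}
Let $S$ be the union of $J_2$ and the retained indices. Then $\hat c$ is a best $s_2$-sparse approximation of the restriction of $z$ to $S$. Hence $\|\hat c-c^*\|\leq2\|(z-c^*)_S\|$.

Put $u_i=X_i(\beta^*-\hat\beta_{(i)})$ and $F_i=(|\bar\epsilon_i|-\vartheta\|\ddot\epsilon_i\|_T)_+$. Since $\vartheta\leq1$,
\[
|z_i-c_i^*|\leq\sqrt2\|u_i\|_T+
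\begin{cases}|\bar\epsilon_i|+\vartheta\|\ddot\epsilon_i\|_T,&i\in J_2,\\ F_i,&i\notin J_2.\end{cases}
\]
The $u_i$ contribute at most $3U$ to the error. Given the covariates, the noise terms for $i\in J_2$ have an expected sum of squares of at most $Cs_2\sigma_2^2H/T$. By Markov's inequality it remains to show $E\|F\|_{\mathrm{top}}^2\leq Cs_2\Psi^2$.

Fix $r\geq2$. If $T\leq r$ or $T<54^2$, use $\|F_i\|_{L_r}\leq\sigma_r$ in (\ref{top}). Otherwise apply Lemma \ref{mart} with $L=H\wedge(T/54^2)\geq1$, so that $27\sqrt{L/T}=\vartheta/2$. It gives
\[
|\bar\epsilon_i|\leq\tfrac\vartheta2(\|\ddot\epsilon_i\|_T+|\bar\epsilon_i|)+(D_{1,i}+D_{2,i})/T,
\]
and so $F_i\leq2(D_{1,i}+D_{2,i})/T$. By (\ref{top}), the $D_{1,i}$ produce the second term of $\Psi$. If $L=H$, the case $r=2$ of the lemma gives $E\sum_iD_{2,i}^2\leq Cs_2T\sigma_2^2$, which is covered by the first term. If $L=T/54^2$, then $\|D_{2,i}\|_{L_r}\leq Cr\sigma_r$, and (\ref{top}) applies again. Taking the infimum over $r$ proves the first claim.

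For the second, let $\mathcal E_i$ be the event that $|\hat\beta_{(i)}-\beta^*|_*\leq R$, where $R$ is the bound of Theorem \ref{thm1}. There are at most three distinct such events. Since $\hat\beta_{(i)}$ is independent of $X_i$, the $L_q$-norm of $\one_{\mathcal E_i}\|u_i\|_T$ is at most $K_qR$. Now use (\ref{top}) and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
It suffices to obtain each term of each bound separately. Gaussian errors belong to $\mathcal P_r$ after rescaling by a constant depending on $r$.

We repeatedly use the following reduction. Let a prior choose one candidate subvector in each of $k$ blocks, the candidates in a block being at distance at least $a$ from each other. Suppose every rule misidentifies an expected fraction at least $p_1$ of the blocks. Rounding an estimator to the nearest candidates shows that its squared error is at least $p_1ka^2/8$ with probability at least $p_1/2$.

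\emph{The term $\rho/\sqrt T$.} Take $c^*=0$ and standard gaussian errors. In each of $s_1$ blocks of $\lfloor p/s_1\rfloor$ coordinates, set one uniformly chosen coordinate to $\pm a$ with a random sign. There are $K=2\lfloor p/s_1\rfloor$ candidates per block. Let $a^2=\log K/(10NT)$. The mutual information between $\beta^*$ and the data is at most $NT\,E\|\beta^*\|_\Sigma^2/2\leq s_1\log K/20$. The blocks are independent. So by Fano's inequality and convexity, the average success probability $\pi$ satisfies $\mathrm{kl}(\pi,1/K)\leq\log K/20$, where $\mathrm{kl}$ is the binary relative entropy. This forces $\pi\leq3/4$, and the reduction applies.

\emph{The term $\eta T^{1/r-1}$.} Let $\varphi$ be the density proportional to $(\sin(x/2k)/x)^{2k}$, where $2k>r+1$. It is bounded and symmetric, has $r$ moments, and its Fourier transform vanishes outside $[-1,1]$. Let $Z,W_1,\dots,W_T$ have density $\varphi$ and let $B_1,\dots,B_T$ be Bernoulli$(1/T)$, all independent. With $n_t=B_1+\dots+B_t$, define
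\[
\epsilon_t=a\{Z+TB_t(2^{n_t}W_t-Z)\}.
\]
Given $Z$ and all $(B_s,W_s)$ with $s<t$, this has mean zero. Moreover, $E(2^{rn_t}\mid B_t=1)\leq2^re^{2^r}$. So the law is in $\mathcal P_r$ for $a=T^{1/r-1}/C_r$.

Let $\mu$ be a probability law, draw $m\sim\mu$ independently, and consider $y=am\iota+\epsilon$. Given $B$, the vector $y$ is a function of $m+Z$ and of
\[
D_j=2^jW_{t_j}-Z,\qquad j=1,\dots,n_T,
\]
where $t_j$ is the $j$th period with $B_t=1$. The joint density of these variables at $(u,D)$ is $(\phi_D*\mu)(u)$, where
\[
\phi_D(z)=\varphi(z)\prod_{j\leq n_T}2^{-j}\varphi\big(2^{-j}(D_j+z)\big).
\]
As $1+\sum_j2^{-j}\leq2$, the Fourier transform of $\phi_D$ vanishes outside $[-2,2]$. Thus the law of $y$ depends on $\mu$ only through its characteristic function on $[-2,2]$.

Let $\chi$ be a real Schwartz function whose Fourier transform equals one on $[-2,2]$. Put $\Delta=\eta/(2\int|\chi'|)$. Let $\nu^+$ and $\nu^-$ be the measures whose densities are the positive and negative parts of $\chi-\chi(\cdot-\Delta)$. They have the same mass $\alpha\leq\eta/4$. Writing $\mathrm D_x$ for the point mass at $x$, the laws
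\[
\mu_0=\frac{\mathrm D_0+\nu^-}{1+\alpha},\qquad\mu_1=\frac{\mathrm D_\Delta+\nu^+}{1+\alpha}
\]
have the same characteristic function on $[-2,2]$.

Under hypothesis $k\in\{0,1\}$, draw the $m_i$ independently from $\mu_k$. Set $\beta_1^*=ka\Delta$ and $c_i^*=a(m_i-k\Delta)$, and let all other slopes be zero. The data have the same law under both hypotheses. So under one of them $|\hat\beta_1-\beta_1^*|\geq a\Delta/2$ with probability at least $1/2$. Under either, $c^*$ has more than $s_2$ non-zero entries with probability at most $1/4$, by Markov's inequality. Hence some fixed $s_2$-sparse $c^*$ gives an error of at least $a\Delta/2$ with probability at least $1/4$.

\emph{The bounds for $c^*$.} Take $\beta^*=0$ and $m=\lfloor N/s_2\rfloor\geq2$, so that $\log m\asymp H$. In each of $s_2$ blocks of $m$ individuals, give the effect $a$ to one uniformly chosen individual. By the reduction, it suffices that the best guess of this individual fails with probability bounded below.

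For standard gaussian errors take $a=\sqrt{\log m/T}$. The best guess is the individual with the largest $\bar y_i$. The true one has $\bar y_i\leq a$ with probability $1/2$. Independently, each of the others has $\bar y_i>a$ with probability at least $1/(Cm)$. This gives the term $\sqrt{H/T}$.

For the remaining terms let $\epsilon_t=aB_0(1-B_t/q)$. Here $B_0$ is Bernoulli$(\pi)$ and $B_1,\dots,B_T$ are Bernoulli$(q)$, all independent, with $\pi,q\leq1/2$. These are martingale differences. We have $P(\epsilon=0)\geq1/2$ and $P(\epsilon=a\iota)=\pi(1-q)^T$.

For $r<\infty$ take $\pi=1/m$, $q=1/T$ and $a=(m/2)^{1/r}T^{1/r-1}$. Then $E|\epsilon_t|^r\leq2\pi a^rT^{r-1}=1$.

For $r=\infty$ take $\pi=1/(2\sqrt m)$, $q=\min\{1/2,\log m/(4T)\}$ and $a=q\sqrt{\log m}$. Then $\|\epsilon_t\|_{L_k}\leq\sqrt{\log m}\,m^{-1/(2k)}\leq\sqrt k$ for all $k\geq2$, and $(1-q)^T\geq e^{-2qT}\geq m^{-1/2}$.

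In both cases $P(\epsilon=a\iota)\geq1/(4m)$. So with probability at least $(1-e^{-1/8})/2$, the true individual and at least one other in its block both have $y_i=a\iota$. Individuals with identical responses have the same posterior probability. Hence every guess fails with probability at least $(1-e^{-1/8})/4$. The two values of $a$ give the second terms of $\Psi_r$ and $\Psi_\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\pi=\eta/4$ and $a=1/\sqrt{\pi T}$. Let the $B_i$ be Bernoulli$(\pi)$ and the $t_i$ uniform on $\{1,\dots,T\}$, all independent. In the first model take $\beta^*=0$, $c^*=0$ and $\epsilon_{i,t}=Ta(B_i-\pi)\one\{t=t_i\}$. This law is in $\mathcal P_2$. In the second take $\beta^*=-a\pi$, $c_i^*=aB_i$ and $\epsilon=0$. In both, $\bar y_i=a(B_i-\pi)$, while the slopes differ by $\frac12\sqrt{\eta/T}$. In the second model $c^*$ is $s_2$-sparse with probability at least $3/4$, and we conclude as above. Finally, for $x_{i,t}=1$ the panel Lasso criterion depends on the data only through the $\bar y_i$, up to an additive constant.
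\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases $s_1+s_2\leq\sqrt N$ eventually, so $\eta\leq\rho$. We check (\ref{size}) and (\ref{negl}).

In (a), $K_r\lesssim\sqrt{s_1}$ and $M^2\leq p^{2/r}$. Thus $\tau^2\lesssim s_1^{1+2/(r-2)}\leq s_1m_0^{2/r}$. The right side of (\ref{size}) is $O((s_1+s_2)^2m_0^{4/r}\log m_0)=o(N)$. Also $K_r\eta^{-1/r}\rho\lesssim s_1N^{1/r}\sqrt{\log(ep)/N}\to0$.

In (b), $K_q\lesssim\sqrt{qs_1}$ and $M^2\lesssim\log(2p)$. The choice $q=4+\log s_1$ gives $\tau^2\lesssim s_1\log(es_1)$. So the right side of (\ref{size}) is $O((s_1+s_2)^2\log^3m_0)=o(N)$. The choice $q=2H$ gives (\ref{negl}), because $\sqrt{s_1}\rho\to0$.

The claims now follow from Theorems \ref{thm1}, \ref{thm3} and \ref{thm4}.
\end{proof}

\end{document}
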